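\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Det}{Det}

\begin{document}

\title[Oblique derivative problem]{Sharp $L_p$ maximum principle and $C^2$ estimate\\ for the oblique derivative problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

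\begin{abstract}
We find the exact range of $p$ in the Aleksandrov--Bakel'man--Pucci maximum principle for the oblique derivative problem. For measurable coefficients with $A\ge\lambda I$ and $\tr A\le1$, a $C^1$ domain in $\bR^d$, and a continuous oblique field, the range is $p>\max\{p_0,d/2\}$, where $p_0=d(1-(d-1)\lambda)$. This is Pucci's range for the Dirichlet problem, however close to tangential the field may be. The proof rests on a new Morse inequality for functions with a vanishing oblique derivative. We then show that a Dini condition on the $L_p$-mean oscillation of the data guarantees $C^2$ solutions of Bellman equations with oblique boundary conditions if and only if $p>p_0$.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

Let $\Omega\subset\bR^d$, $d\ge2$, be a bounded domain. Our subject is the oblique derivative problem
\begin{equation}\label{eq-main}
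\begin{cases}
Lu:=a_{ij}D_{ij}u=f&\text{in }\Omega,\\
Bu:=\beta_0u+\beta_iD_iu=g&\text{on }\p\Omega,
\end{cases}
\end{equation}
together with its fully nonlinear counterpart. The matrix $A=(a_{ij})$ is symmetric and measurable, and for some $\lambda\in(0,1/d)$,
\begin{equation}\label{eq-ell}
A\ge\lambda I,\qquad \tr A\le1.
\end{equation}
Every uniformly elliptic operator has this form up to a constant factor. The field $\beta=(\beta_1,\dots,\beta_d)$ points strictly inward: if $n$ is the outer unit normal, then for some $\delta\in(0,1)$,
\begin{equation}\label{eq-obl}
\beta\cdot n\le-\delta|\beta|<0\quad\text{on }\p\Omega.
\end{equation}

Following \cite{DK,DLK}, Dong and Li \cite{DL} looked for the weakest assumptions under which solutions belong to $C^2(\overline\Omega)$. For linear equations they showed that a Dini condition on the $L_1$-mean oscillation of the coefficients suffices. For concave nonlinear equations they needed the $L_d$-mean oscillation. The reason is that the difference of two solutions satisfies a linear equation with merely measurable coefficients, and the estimates available for such an equation come from the Aleksandrov--Bakel'man--Pucci (ABP) maximum principle, which requires $f\in L_d$. This raises two questions. For which $p$ does the maximum principle for \eqref{eq-main} hold with $f\in L_p$? And which mean oscillation is the right one for nonlinear equations? We answer both in terms of the number
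\[
p_0:=d\big(1-(d-1)\lambda\big)\in(1,d).
\]

For the Dirichlet problem the first question goes back to Pucci \cite{P}, who conjectured in 1966 that the range is $p>\max\{p_0,d/2\}$. Fabes and Stroock \cite{FS} showed that some $p<d$ is admissible. The conjecture was proved in the plane by Astala, Iwaniec, and Martin \cite{AIM}, for integer exponents by Kuo and Trudinger \cite{KT}, and very recently in full by Chen, Trudinger, and Wang \cite{CTW}. See also Hung and Wu \cite{HW} for the adjoint problem, and Dong and Kitano \cite{DKi} for related critical exponents.

For the oblique derivative problem, the maximum principle with $p=d$ is well known; we refer to \cite{Lie} and also to \cite{KN}. Under the Neumann condition on a flat boundary, even reflection preserves \eqref{eq-ell}, so interior results carry over. Under an oblique condition one has to reflect along $\beta$. This changes the ellipticity constant, and the exponent obtained from \cite{CTW} in this way tends to $d$ as $\delta\to0$. The loss is real when $\beta$ is discontinuous (Remark \ref{rem-jump}). Our main result is that there is no loss at all when $\beta$ is continuous.

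\begin{theorem}\label{thm-main}
Let $\Omega$ be a bounded $C^1$ domain, let $\beta_0<0$ and $\beta$ be continuous on $\p\Omega$, and assume \eqref{eq-ell} and \eqref{eq-obl}. Let $p\in(p_0,\infty)$. If $u\in W^2_p(\Omega)$, $f\in L_p(\Omega)$, and $g\in W^1_p(\Omega)$ satisfy $Lu\ge f$ a.e.\ in $\Omega$ and $Bu\ge g$ a.e.\ on $\p\Omega$, then
\begin{equation}\label{est-L1}
\|u^+\|_{L_1(\Omega)}\le C\big(\|f\|_{L_p(\Omega)}+\|g\|_{W^1_p(\Omega)}\big).
\end{equation}
If moreover $p>d/2$, then
\begin{equation}\label{est-sup}
\sup_\Omega u\le C\big(\|f\|_{L_p(\Omega)}+\|g\|_{W^1_p(\Omega)}\big).
\end{equation}
Here $C=C(d,p,\lambda,\Omega,\beta_0,\beta)$. Both estimates are false for $1\le p\le p_0$, and \eqref{est-sup} is false for $p\le d/2$.
\end{theorem}

Bounded boundary data are covered by taking $g$ constant. We derive the theorem from the following estimate for the adjoint problem. When $\sigma$ is a Dirac mass, $m$ is a Green's function of \eqref{eq-main}. When $\sigma=0$ and $\beta_0=0$, \eqref{eq-adj} is the equation for stationary distributions of obliquely reflected diffusions.

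\begin{theorem}\label{thm-adj}
Let $\Omega$ and $\beta$ be as above, let $\beta_0\le0$ be continuous, and let $A$ be a Borel function on $\overline\Omega$ satisfying \eqref{eq-ell}. Suppose that finite nonnegative measures $m,\sigma$ on $\overline\Omega$ and $\mu$ on $\p\Omega$ satisfy
\begin{equation}\label{eq-adj}
\int L\phi\,dm+\int B\phi\,d\mu=-\int\phi\,d\sigma\qquad\forall\phi\in C^2(\bR^d).
\end{equation}
Assume either that $\sigma\le dx$ and $p>p_0$, or that $\sigma=\delta_{x_0}$ and $p>\max\{p_0,d/2\}$. Then $m$ is absolutely continuous, and with $q=p/(p-1)$,
\[
\|m\|_{L_q(\Omega)}\le C(d,p,\lambda,\Omega,\beta_0,\beta)\big(m(\overline\Omega)+1\big).
\]
\end{theorem}

\begin{remark}\label{rem-jump}
The assumptions on $\beta$ and $\p\Omega$ cannot be dropped, even for the Laplacian. Let $d=2$, $\gamma\in(0,1)$, and $z=r^\gamma\cos\gamma\vartheta$ in the half plane $|\vartheta|<\pi/2$. Then $\beta\cdot Dz=0$ for an oblique field which is constant on each boundary ray. Let $\Theta$ be smooth and convex, zero on $(-\infty,0]$, and of slope one on $[1/2,\infty)$. The function $u=\Theta(1-z)$ has compact support, satisfies $\Delta u\ge0$ and $\beta\cdot Du=0$, and lies in $W^2_p$ for $p<2/(2-\gamma)$. The functions $u(\cdot/\ve)$ tend to zero in $W^1_p$, so they violate \eqref{est-sup}. Any $p<2$ occurs in this way. With $\gamma=1-\pi/(2\vartheta_0)$, the same functions give a counterexample for $\beta=(1,0)$ in the re-entrant sector $|\vartheta|<\vartheta_0$.
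\end{remark}

We turn to the second question. Consider the Bellman equation
\begin{equation}\label{eq-Bell}
\inf_{\iota}\big\{a^\iota_{ij}D_{ij}u+b^\iota_iD_iu+c^\iota u-f^\iota\big\}=0\ \text{ in }\Omega,\qquad Bu=g\ \text{ on }\p\Omega,
\end{equation}
where $\iota$ runs over a countable set. A function $\omega\ge0$ is called a Dini function if $\int_0^1\omega(r)\,dr/r<\infty$. The class $C^{1,\mathrm{Dini}}$ consists of the functions on $\bR^d$ whose gradients have a Dini modulus of continuity.

\begin{assumption}\label{ass}
Let $p\in[1,\infty)$.
\begin{enumerate}
\item $\Omega=\{\psi>0\}$ and $|D\psi|\ge1$ on $\p\Omega$. The functions $\psi,\beta_0,\beta,g$ are in $C^{1,\mathrm{Dini}}$, \eqref{eq-obl} holds, and $\beta_0<0$ on $\p\Omega$.
\item The data $h^\iota=(A^\iota,b^\iota,c^\iota,f^\iota)$ are uniformly bounded and uniformly equicontinuous on $\bR^d$, each $A^\iota$ satisfies \eqref{eq-ell}, and $c^\iota\le0$.
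\item The following is a Dini function:
\[
\omega_p(r):=\sup_{x}\Big(\fint_{B_r(x)}\sup_\iota\big|h^\iota-(h^\iota)_{B_r(x)}\big|^p\Big)^{1/p},\qquad (h)_E:=\fint_Eh.
\]
\end{enumerate}
\end{assumption}

By \cite{Sp}, the equicontinuity in (2) already follows from (3), up to changes on null sets.

\begin{theorem}\label{thm-C2}
\textup{(i)} If Assumption \ref{ass} holds with some $p>p_0$, then \eqref{eq-Bell} has a unique solution in $C^2(\overline\Omega)$.

\textup{(ii)} This is false for $p=p_0$, and hence for $1\le p\le p_0$, in every dimension and for every $\lambda\in(0,1/d)$. It fails already for $d$ constant matrices $A^\iota$, with $b^\iota$, $c^\iota$, and $g$ equal to zero and $f^\iota=f$ independent of $\iota$.
\end{theorem}

Problem \eqref{eq-Bell} was solved for smooth data by Lions and Trudinger \cite{LT} and for H\"older data by Safonov \cite{Sa}. Viscosity solutions were treated in \cite{MS,LZ}. The case $p=d$ of (i) is contained in \cite{DL}. Part (ii) shows that the $L_1$-mean Dini theory does not extend to Bellman equations, however close they are to the Laplace equation.

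The main new tool is Theorem \ref{thm-Morse}. It says that certain integrals of $\det(I+D^2u)$, restricted according to the Morse index, obey Jensen's inequality when a constant oblique derivative of $u$ vanishes on the boundary. We count the critical points of $\frac12|x-y|^2+u(x)$. Those on the boundary contribute terms of both signs. After some are discarded with the right sign, the rest add up to the derivative of a periodic function of $y$, and so have mean zero.

Several ideas are borrowed. Determinants restricted by the index go back to \v Sver\'ak \cite{Sv}, and Guerra \cite{Gu} used Morse theory to prove quasiconvexity on symmetric matrices. The sorting of critical points into births and deaths, and the periodic function just mentioned, come from Barannikov's complex \cite{Ba} and from total persistence \cite{CEHM}. Hessian equations were applied to Pucci's problem in \cite{KT,CTW}, and fractional elementary symmetric functions appear in \cite{MTY}. We claim no novelty for the interior estimates which our argument also yields, but we do not assume them. The paper \cite{CTW} also treats ellipticity normalized by the largest eigenvalue. We do not address the sharp oblique exponent in that normalization.

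\section{Preliminary}

\subsection{Notation and estimates on the half space}\label{sec-half}
We write $x=(x',x_d)$, $B_r^+=B_r\cap\{x_d>0\}$, $\Sigma_r=B_r\cap\{x_d=0\}$, and $\Omega_r(x)=\Omega\cap B_r(x)$. The eigenvalues of a symmetric matrix $M$ are $\xi_1\ge\dots\ge\xi_d$, and $\ind M$ is the number of negative ones. Set
\[
\cK=\{A:A\ge\lambda I,\ \tr A=1\},\qquad
\cP(M)=\min_{A\in\cK}\tr(AM)=\lambda\tr M+(1-d\lambda)\xi_d.
\]
If $A$ satisfies \eqref{eq-ell}, then $A/\tr A\in\cK$ and $d\lambda\le\tr A\le1$.

We use the Krylov--Safonov estimates \cite[Theorems 9.20 and 9.22]{GT} for a uniformly elliptic equation $a_{ij}D_{ij}u=f$ in $B_1$:
\begin{equation}\label{est-KS}
\begin{aligned}
\|u\|_{L_\ve(B_{1/2})}&\le C\big(\inf\nolimits_{B_{1/2}}u+\sup f^+\big)&&\text{for some $\ve>0$, if }u\ge0,\\
\sup\nolimits_{B_{1/2}}|u|&\le C\big(\|u\|_{L_\ve(B_1)}+\sup|f|\big)&&\text{for every }\ve>0.
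\end{aligned}
\end{equation}
The next lemma is also known; see \cite{MS,LZ} and \cite[Lemma 5.1]{DL}.

\begin{lemma}\label{lem-EK}
Let $F$ be concave and uniformly elliptic with $F(0)=0$. If $u\in C^2(B_1^+\cup\Sigma_1)$ satisfies $F(D^2u)=f$ in $B_1^+$ and $D_du=0$ on $\Sigma_1$, then
\[
\|u\|_{C^{1,\alpha}(B_{1/2}^+)}\le C(\sup|u|+\sup|f|),\qquad
\|u\|_{C^{2,\alpha}(B_{1/2}^+)}\le C(\sup|u|+\|f\|_{C^\alpha}),
\]
where $\alpha\in(0,1)$ and $C$ depend only on $d$ and the ellipticity constants. For $f=0$ there is such a solution in $C(\overline{B_1^+})$ with any continuous values on the curved part of the boundary. The analogous statements hold in $B_1$.
\end{lemma}

For a constant vector $\beta=(\beta',1)$, the shear
\begin{equation}\label{eq-shear}
z=(x'-x_d\beta',x_d)
\end{equation}
turns $\beta\cdot D$ into $\p/\p z_d$. A $C^2$ function with $\beta\cdot Du=0$ on $\{x_d=0\}$ then has a $C^2$ extension which is even in $z_d$. Hence \eqref{est-KS} and Lemma \ref{lem-EK} apply up to such a boundary, with constants depending also on $\delta$.

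\begin{corollary}\label{cor-EK}
Let $F$ be concave and uniformly elliptic, and let $\ell(x')$ be affine. The problem $F(D^2h)=0$ in $B_1^+$, $D_dh=\ell$ on $\Sigma_1$, is solvable with any continuous values on the curved part of the boundary. For every polynomial $P$ of degree at most two,
\[
[D^2h]_{C^\alpha(B_{1/2}^+)}\le C\|h-P\|_{L_1(B_1^+)}.
\]
The analogous statement holds in $B_1$.
\end{corollary}

\begin{proof}
Changing $F$ and $\ell$, we may take $P=0$. Let $K=|F(0)|+\sup_{\Sigma_1}|\ell|$. There is $t$ with $|t|\le CK$ such that $P_1=x_d\ell(x')+tx_d^2$ satisfies $F(D^2P_1)=0$. Lemma \ref{lem-EK} and \eqref{est-KS}, applied to $h-P_1$, give the solvability and the bound $\|h\|_{C^{2,\alpha}(B_{1/2}^+)}\le C(\|h\|_{L_1(B_1^+)}+K)$. The equation and the boundary condition give $K\le C\|h\|_{C^2(B_{1/2}^+)}$, so $K$ is absorbed by interpolation.
\end{proof}

\subsection{A fractional elementary symmetric function}\label{sec-frac}
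For $\xi\in\bR^n$, always arranged in decreasing order, let $e_j(\xi)$ be the $j$-th elementary symmetric function divided by $\binom nj$. Let $\Gamma_k=\{e_1>0,\dots,e_k>0\}$. We apply this notation to symmetric matrices through their eigenvalues. The following facts are classical \cite{Ga,HS}. The set $\Gamma_k$, of vectors or of matrices, is a convex cone, and it is stable under the addition of nonnegative elements. On $\Gamma_k$ we have $\xi_k>0$ and $e_k^{1/k}\le\dots\le e_2^{1/2}\le e_1$. The quotient $e_{j+1}/e_j$ is concave on $\Gamma_j\subset\bR^n$.

Let $p=k+s$, where $1\le k\le n-1$ is an integer and $0<s<1$. For $t>0$, let $\xi-t$ denote the vector $(\xi_i-t)$, and put
\[
\Psi_p(\xi,t)=\sum_{j=0}^n\binom pjt^{p-j}e_j(\xi-t),\qquad G_p(\xi)=\Psi_p(\xi,\xi_k)\quad\text{if }\xi_k>0.
\]
Note that $G_p(c,\dots,c)=c^p$. Since $\p_te_j(\xi-t)=-je_{j-1}(\xi-t)$, the derivative of the sum telescopes:
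\begin{equation}\label{eq-dPsi}
\p_t\Psi_p(\xi,t)=(p-n)\binom pnt^{p-n-1}\prod_i(\xi_i-t)=c_{n,p}\,t^{p-n-1}(-1)^k\prod_i(t-\xi_i),
\end{equation}
where $c_{n,p}>0$. Thus, for $t>0$, $\Psi_p(\xi,\cdot)$ is nondecreasing on $[\xi_{k+1},\xi_k]$ and nonincreasing on $[\xi_k,\xi_{k-1}]$, with $\xi_0:=\infty$.

\begin{lemma}\label{lem-alg}
Let $n=d$ and $p=k+s\in(p_0,d)$. Then on $\Gamma_k$,
\[
G_p\le e_k^{p/k}\qquad\text{and}\qquad G_p\le\big(C_0\max\{\cP,0\}\big)^p,\qquad C_0:=\frac{p-1}{p-p_0}.
\]
\end{lemma}

\begin{proof}
We first show that for any $n\ge k+1$ and $\xi\in\Gamma_k$,
\begin{equation}\label{est-red}
G_p(\xi)\le e_{k-1}(a+b)^s(a-sb),\qquad a:=\frac{e_k}{e_{k-1}},\quad b:=\Big(a^2-\frac{e_{k+1}}{e_{k-1}}\Big)^{1/2}.
\end{equation}
Suppose $n\ge k+2$. Let $\xi^*\in\bR^{n-1}$ consist of the roots of the derivative of $\prod_i(t-\xi_i)$. Then $e_j(\xi^*-t)=e_j(\xi-t)$ for $j<n$, and $\xi^*_k\le\xi_k\le\xi^*_{k-1}$. As $e_n(\xi-\xi_k)=0$, we get $G_p(\xi)=\Psi_p(\xi^*,\xi_k)\le G_p(\xi^*)$. So we may assume $n=k+1$.

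If $k=1$, then $\xi=(a+b,a-b)$ and \eqref{est-red} is an equality. For $k\ge2$ we use induction. Consider the monic polynomial of degree $k$
\[
\frac1{ne_1(\xi)}\sum_i\xi_i\prod_{j\ne i}(t-\xi_j).
\]
If the $\xi_i$ are distinct, its sign at $\xi_i$ is $(-1)^{i-1}$ for $i\le k$. Hence its roots form a vector $\xi^*\in\bR^k$ with $\xi^*_k\le\xi_k\le\xi^*_{k-1}$, and by continuity this holds in general. Comparing coefficients gives $e_j(\xi^*)=e_{j+1}(\xi)/e_1(\xi)$. In particular $\xi^*\in\Gamma_{k-1}$.

Let $\Lambda$ be the linear functional on polynomials of degree at most $n$ with $\Lambda(z^j)=e_j(\xi)$, so that $\Lambda((z-t)^j)=e_j(\xi-t)$. Let $T^n_p$ be the Taylor polynomial of degree $n$ of $z^p$ at $\xi_k$. Then $T^n_p-zT^{n-1}_{p-1}$ is a multiple of $(z-\xi_k)^n$, which is annihilated by $\Lambda$. Therefore
\[
G_p(\xi)=\Lambda(T^n_p)=\Lambda(zT^{n-1}_{p-1})=e_1(\xi)\Psi_{p-1}(\xi^*,\xi_k)\le e_1(\xi)G_{p-1}(\xi^*).
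\]
The induction hypothesis now gives \eqref{est-red}.

We may assume $G_p(\xi)>0$, so that $a>sb$. Since $(a+b)^s\le a^{s-1}(a+sb)$ and $a\le e_k^{1/k}$, we obtain $G_p\le e_ka^s\le e_k^{p/k}$. This is the first inequality.

For the second, note that
\[
Q(\xi):=(1-s^2)\frac{e_k}{e_{k-1}}+s^2\frac{e_{k+1}}{e_k}=\frac{a^2-s^2b^2}{a}>0.
\]
Let $\bar\xi>0$ be the mean of $\xi_1,\dots,\xi_{d-1}$ and $\zeta=(\bar\xi,\dots,\bar\xi,\xi_d)$. By concavity and symmetry, $\zeta\in\Gamma_k$ and $Q(\zeta)>0$. Put $\ell_t=(t\xi_d+(d-t)\bar\xi)/d$, which is affine and nonincreasing in $t$. Then $e_j(\zeta)=\bar\xi^{j-1}\ell_j$, so $\ell_k>0$ and
\[
Q(\zeta)=\bar\xi\,\frac{\ell_{k+s}\ell_{k-s}}{\ell_k\ell_{k-1}}.
\]
It follows that $\ell_p>0$. Since $\ell_1=e_1(\xi)$ and $\ell_{p_0}=\cP(\xi)$, we conclude that $\cP\ge e_1/C_0$. Finally $G_p\le e_k^{p/k}\le e_1^p\le(C_0\cP)^p$.
\end{proof}

\subsection{Morse theory with boundary}\label{sec-Morse}
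We recall some standard facts; see \cite{Br,GM}. Homology is taken with coefficients in $\mathbb Z_2$. Let $X$ be a smooth manifold with a possibly empty boundary $Y$. Let $\phi$ be a smooth proper function on $X$, bounded below, with $D\phi\ne0$ on $Y$. Assume that $\phi$ and $\phi|_Y$ have finitely many critical points, all nondegenerate and with distinct values. Call a point \emph{active} if it is an interior critical point, or a critical point of $\phi|_Y$ at which the inward derivative of $\phi$ is positive. The index of a boundary point is its index for $\phi|_Y$.

Write $X^a=\{\phi\le a\}$ and $Y^a=Y\cap X^a$. The homotopy type of $X^a$ changes only at the value $c$ of an active point, where a cell of dimension equal to the index $j$ is attached. Thus $H_*(X^{c+\ve},X^{c-\ve})$ is one-dimensional and lies in degree $j$. We call the point a \emph{birth} if the connecting map into $H_{j-1}(X^{c-\ve})$ vanishes, and a \emph{death} otherwise. A birth raises $\dim H_j$ by one, and a death lowers $\dim H_{j-1}$ by one.

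At an active boundary point there are local coordinates in which $X=\{x_d\ge0\}$ and $\phi=c+Q(x')+x_d$, with $Q$ a quadratic form. The attached cell is the descending disc of $Q$ in $Y$. So inclusion induces an isomorphism $H_*(Y^{c+\ve},Y^{c-\ve})\to H_*(X^{c+\ve},X^{c-\ve})$. By the naturality of the connecting map,
\begin{equation}\label{eq-birth}
\text{an active boundary point which is a birth for $\phi|_Y$ is a birth for $\phi$.}
\end{equation}

\section{A Barrier on the Half Space}

The positive parts of all three theorems follow from the next proposition.

\begin{proposition}\label{prop-bar}
Let $p>p_0$. Let $\cH$ be either $\bR^d$ or a closed half space, and in the latter case let $\beta$ be a constant vector satisfying \eqref{eq-obl} on $\p\cH$. There are $C$ and $R>2$, depending only on $d,p,\lambda,\delta$, with the following property. For every nonnegative $f\in C_c(B_2)$ there is $v\in C^2_c(B_R)$ such that
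\begin{gather*}
v\le0\quad\text{and}\quad\cP(D^2v)\ge f-C\|f\|_{L_p}\quad\text{in }\cH,\\
\beta\cdot Dv=0\ \text{ on }\p\cH,\qquad\|v\|_{L_1(\cH)}\le C\|f\|_{L_p}.
\end{gather*}
\end{proposition}

By H\"older's inequality we may assume that $p=k+s<d$ is not an integer. We take $\beta=(\beta',1)$ and work in the slab $\Pi=(\bR/\mathbb Z)^{d-1}\times[0,1]$. Let $C^2_\beta(\Pi)$ be the set of $u\in C^2(\Pi)$ with $\beta\cdot Du=0$ on both faces.

\subsection{Morse inequalities under an oblique boundary condition}
For an integer $l\ge0$, let $\Det_lM=\det M$ if $\ind M\le l$, and $\Det_lM=0$ otherwise. This is a continuous function of $M$.

\begin{theorem}\label{thm-Morse}
For all $u\in C^2_\beta(\Pi)$, $t\in\bR$, and $l\ge0$,
\begin{equation}\label{est-Morse}
(-1)^l\int_\Pi\Det_l(tI+D^2u)\,dx\ge(-1)^l\Det_l(tI).
\end{equation}
In particular, $\int_\Pi\det(tI+D^2u)\,dx=t^d$.
\end{theorem}

\begin{proof}
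{\em Step 1: Reductions.} It suffices to treat $t=1$. Scaling then gives \eqref{est-Morse} for $t>0$. The cases $l=d$ and $l=d+1$ give the last assertion for $t>0$, and hence for all $t$, both sides being polynomials. For $t<0$ and $l<d$ we then use the identity
\[
(-1)^l\Det_lM=(-1)^l\det M+(-1)^{d-1-l}\Det_{d-1-l}(-M).
\]
The case $t=0$ follows by continuity.

We may also assume that $u$ is real analytic. Indeed, convolve $u$ in $x'$ with a Fej\'er kernel. Then approximate the finitely many Fourier coefficients in $C^2[0,1]$ by polynomials with the same values and first derivatives at $0$ and $1$. Both operations preserve the boundary condition.

Regard $u$ as a periodic function on $X=\bR^{d-1}\times[0,1]$. For $y\in\bR^d$ and $i=0,1$, set
\[
\phi_y(x)=\tfrac12|x-y|^2+u(x),\qquad\psi^i_{y'}(x')=\tfrac12|x'-y'|^2+u(x',i).
\]
Up to a constant, $\psi^i_{y'}$ is the restriction of $\phi_y$ to the face $\{x_d=i\}$.

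{\em Step 2: A cancellation on each face.} We fix $i$ and omit it. The critical points of $\psi_{y'}$ are the solutions of $y'-x'=D_{x'}u$, so they lie within a fixed distance of $y'$. Call $y'$ \emph{good} if they are nondegenerate and have distinct values. By Sard's theorem they are nondegenerate for a.e.\ $y'$. Near such a point they depend smoothly on $y'$, and the critical value at $x'$ has gradient $y'-x'$ as a function of $y'$. Different branches have different gradients, so their values agree only on a null set. Hence the good set is open and has full measure.

Since $u$ is analytic, the complement of the good set is subanalytic. We use two standard properties of bounded subanalytic sets \cite{DM}: they meet each line in finitely many points and intervals, and the fibers of a linear projection of such a set have a bounded number of connected components. It follows that almost every line in a given direction contains only a locally finite set of points which are not good. It also follows that for good $y'$ the number of critical points is at most a constant $N$.

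For good $y'$ we select a set $S(y')$ of critical points of $\psi_{y'}$. If $l=0$, it consists of the global minimum point. If $l\ge1$, it consists of all critical points of index less than $l$ and the deaths of index $l$. We claim that
\begin{equation}\label{eq-cancel}
\sum_{x'\in S(y')}(-1)^{\ind x'}=1,\qquad\int_{(0,1)^{d-1}}W(y')\,dy'=0,
\end{equation}
where
\[
W(y'):=\sum_{x'\in S(y')}(-1)^{\ind x'}\beta'\cdot(y'-x').
\]

For $l=0$ put $E(y')=\min\psi_{y'}$. For $l\ge1$ and any $y'$, put
\[
\chi(y',a)=\sum_{j<l}(-1)^j\dim H_j(\{\psi_{y'}\le a\}),\qquad E(y')=\int_\bR\big(1_{a>0}-\chi(y',a)\big)\,da.
\]
The integrand vanishes for large $|a|$, uniformly in $y'$, because the sublevel set is then empty or contractible. For good $y'$, the function $\chi(y',\cdot)$ jumps exactly at the values of the points $x'\in S(y')$, and the jump is $(-1)^{\ind x'}$. This proves the first identity in \eqref{eq-cancel} and shows that
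\[
E(y')=\sum_{x'\in S(y')}(-1)^{\ind x'}\psi_{y'}(x').
\]
Both statements are trivial for $l=0$.

If $a$ is a regular value of $\psi_{y'}$, the diffeomorphism type of $\{\psi_{y'}\le a\}$ is unchanged under small changes of $y'$. This has two consequences. First, on the good set the type (birth or death) of each branch is locally constant. Hence $E$ is smooth there, and $\beta'\cdot DE=W$ is bounded. Second, $|\chi(y',a)|\le N$ at all regular values, by comparison with a nearby good point. So $E$ is continuous everywhere, by Sard's theorem and dominated convergence.

The second identity in \eqref{eq-cancel} is trivial if $\beta'=0$. Otherwise, on almost every line parallel to $\beta'$ the function $E$ is continuous and piecewise smooth, with bounded derivative. Thus
\[
E(y'+\beta')-E(y')=\int_0^1W(y'+\tau\beta')\,d\tau\quad\text{for a.e. }y'.
\]
Both $E$ and $W$ are periodic, so integration in $y'$ completes the proof of \eqref{eq-cancel}.

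{\em Step 3: Counting.} By the argument at the beginning of Step 2, for a.e.\ $y$ the function $\phi_y$ satisfies the hypotheses of Section \ref{sec-Morse}. Let $N_l(y)$ be the sum of $(-1)^{\ind x}$ over its interior critical points of index at most $l$. We claim that
\begin{equation}\label{est-count}
(-1)^l\Big(N_l(y)+\sum_{i=0,1}\ \sum_{x'\in S^i(y')\text{ active}}(-1)^{\ind x'}-1\Big)\ge0.
\end{equation}
For $l=0$ this holds because the global minimum point of $\phi_y$ is either interior, or the minimum point of a face and active.

Let $l\ge1$, and let $n_j^+$ and $n_j^-$ be the numbers of births and deaths of index $j$ for $\phi_y$. Since $X$ is contractible, $n_j^+-n_{j+1}^-$ equals $1$ for $j=0$ and $0$ for $j\ge1$. Also $n_0^-=0$. Therefore
\[
\sum_{j\le l}(-1)^j(n_j^++n_j^-)=1+(-1)^ln_l^+.
\]
The left side is the signed count of all active points of index at most $l$. Among these, the only ones omitted in \eqref{est-count} are the active boundary points of index $l$ which are births on their face. If there are $n^*$ of them, the left side of \eqref{est-count} equals $n_l^+-n^*$. This is nonnegative by \eqref{eq-birth}.

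{\em Step 4: Integration.} The boundary condition enters now. At a critical point $x'$ of $\psi^i_{y'}$,
\[
D_d\phi_y(x',i)=i-y_d-\beta'\cdot D_{x'}u=i-y_d-\beta'\cdot(y'-x').
\]
So a point of the lower face is active exactly when $y_d<-\beta'\cdot(y'-x')$, and a point of the upper face exactly when $y_d>1-\beta'\cdot(y'-x')$. Integrate \eqref{est-count} over $|y_d|<T$, with $T$ large. By the first identity in \eqref{eq-cancel}, the two faces contribute $T-W^0(y')$ and $T-1+W^1(y')$. Hence
\[
(-1)^l\Big(\int_\bR N_l(y)\,dy_d-1+W^1(y')-W^0(y')\Big)\ge0.
\]
Now integrate over $y'\in(0,1)^{d-1}$. The terms $W^i$ disappear by \eqref{eq-cancel}. The area formula for the map $x\mapsto x+Du(x)$ from $\Pi$ to $(\bR/\mathbb Z)^{d-1}\times\bR$ gives $\int N_l\,dy=\int_\Pi\Det_l(I+D^2u)\,dx$. This proves \eqref{est-Morse}.
\end{proof}

\begin{corollary}\label{cor-Jensen}
Let $u\in C^2_\beta(\Pi)$ and $c>0$. If $M=cI+D^2u\in\Gamma_k$ everywhere in $\Pi$, then $\int_\Pi G_p(M)\,dx\ge c^p$.
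\end{corollary}

\begin{proof}
Take $T$ larger than $c$ and all eigenvalues of $M$. We have $\ind(tI-M)\le k-1$ exactly when $t\ge\xi_k(M)$. So by \eqref{eq-dPsi},
\[
G_p(M)=\Psi_p(M,T)+c_{d,p}\int_0^Tt^{p-d-1}(-1)^{k-1}\Det_{k-1}(tI-M)\,dt.
\]
The integrand vanishes for small $t$, uniformly in $x$. The same formula holds for $cI$. The last assertion of Theorem \ref{thm-Morse} gives $\int_\Pi e_j(D^2u)=0$ for $j\ge1$, and hence $\int_\Pi\Psi_p(M,T)=\Psi_p(cI,T)$. Applying \eqref{est-Morse} to $-u$ and $t-c$, we obtain $\int_\Pi G_p(M)\ge G_p(cI)=c^p$.
\end{proof}

\subsection{Auxiliary equations in the slab}
If $z\in C^2_\beta(\Pi)$ has a maximum at a point of $\Pi$, then $Dz=0$ and $D^2z\le0$ there, even if the point lies on $\p\Pi$. We use this repeatedly.

\begin{lemma}\label{lem-slab}
Let $F$ be concave and uniformly elliptic, $\tau>0$, and $f\in C^\infty(\Pi)\cap C^2_\beta(\Pi)$. Then $F(D^2u)-\tau u=f$ has a solution $u\in C^2_\beta(\Pi)$, and
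\[
F(0)-\max f\le\tau u\le F(0)-\min f,\qquad\tau D^2u\le C(d,\beta)\|D^2f\|_{L_\infty}I.
\]
\end{lemma}

\begin{proof}
Dividing by $\tau$, we may take $\tau=1$. The bounds for $u$ follow by evaluating the equation at its extrema. If $F$ is smooth, then Lemma \ref{lem-EK}, linear Schauder theory, and the method of continuity give a smooth solution. The general case follows by mollifying $F$ and using Lemma \ref{lem-EK}. So it remains to bound $D^2u$ when $F$ is smooth.

Let $\mathcal L=F_{ij}(D^2u)D_{ij}-1$ and $K=\|D^2f\|_{L_\infty}$. For a constant vector $e$ we have $\mathcal LD_eu=D_ef$ and, by concavity, $\mathcal LD_{ee}u\ge D_{ee}f$. If $e$ is tangential, then $D_{ee}u\in C^2_\beta(\Pi)$, and so $D_{ee}u\le K|e|^2$. Next, $D_\beta u$ vanishes on $\p\Pi$, and $|D_\beta f|\le K|\beta|\min\{x_d,1-x_d\}$. Comparison with the two linear functions gives $|D_\beta u|\le K|\beta|\min\{x_d,1-x_d\}$. Hence on $\p\Pi$ we have $|D_{\beta\beta}u|\le K|\beta|$, and $D_{e\beta}u=0$ for tangential $e$. Every vector is the sum of a tangential vector and a multiple of $\beta$, so $D^2u\le CKI$ on $\p\Pi$. The maximum principle for $D_{ee}u$ extends this bound to $\Pi$.
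\end{proof}

\begin{lemma}\label{lem-w}
Let $f\in C^\infty(\Pi)\cap C^2_\beta(\Pi)$ be nonnegative, and let $c>C_0\|f\|_{L_p(\Pi)}$. Then there is $w\in C^2_\beta(\Pi)$ with $\max w=0$ and $f-3c\le\cP(D^2w)\le f$.
\end{lemma}

\begin{proof}
The function $\gamma(M)=\sup\{t:M-tI\in\Gamma_k\}$ is concave, nondecreasing, and Lipschitz. Hence for $N\ge1$,
\[
F_N(M)=\min\{\cP(M),\ e_1(M)+N\gamma(M)\}
\]
is concave and uniformly elliptic.Fix $\tau>0$. Let $u_N\in C^2_\beta(\Pi)$ solve
\[
F_N(M_N)-\tau u_N=f,\qquad M_N:=cI+D^2u_N.
\]
Since $F_N(cI)=c$, Lemma \ref{lem-slab} shows that $F_N(M_N)$ is bounded and $M_N$ is bounded above, uniformly in $N$. As $e_1\ge\cP\ge F_N$, the matrices $M_N$ are uniformly bounded. Consequently $\gamma(M_N)>-\ve_N$ for some positive $\ve_N\to0$, that is, $M_N+\ve_NI\in\Gamma_k$.

We claim that $\max u_N>0$ for some $N$. If not, then $F_N(M_N)\le f$ for all $N$. At points where $\gamma(M_N)\ge0$ we have $\cP(M_N)=F_N(M_N)\le f$, so Lemma \ref{lem-alg} gives $G_p(M_N+\ve_NI)\le C_0^p(f+\ve_N)^p$. At the other points, $M_N+\ve_NI$ is within $\ve_N$ of $\p\Gamma_k$, where $e_k=0$. There Lemma \ref{lem-alg} gives $G_p(M_N+\ve_NI)\le o(1)$ uniformly. Corollary \ref{cor-Jensen} now yields $c^p\le C_0^p\|f\|_{L_p}^p+o(1)$, a contradiction. We fix $N$ as in the claim.

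Let $z\in C^2_\beta(\Pi)$ solve $\cP(D^2z)-2\tau z=f$, so that $-\max f\le2\tau z\le0$. At a maximum point of $u_N-z$ we have $u_N>z$ and $D^2u_N\le D^2z$. Thus, at this point,
\[
f+\tau z\le f+\tau u_N=F_N(M_N)\le c+\cP(D^2z)=c+f+2\tau z.
\]
So $\tau\max z\ge-c$. Put $w=z-\max z$. Since $|\cP(D^2w)|\le\max f$, \eqref{est-KS} gives $|w|\le C\max f$ with $C$ independent of $\tau$. For small $\tau$ it follows that $-3c\le2\tau z\le0$. This proves the lemma.
\end{proof}

\subsection{Construction of the barrier}
\begin{proof}[Proof of Proposition \ref{prop-bar}]
We may assume $f\not\equiv0$. First let $\cH=\{x_d\ge0\}$, and put
\[
Q_r=\{x:|x'-x_d\beta'|<r,\ 0\le x_d<r\}.
\]
In the variables \eqref{eq-shear}, extend $f|_\cH$ evenly, mollify, and add a small multiple of an even cutoff function. This gives a smooth $\tilde f\ge f$ on $\cH$ with $\beta\cdot D\tilde f=0$ on $\p\cH$ and $\|\tilde f\|_{L_p(\cH)}\le2\|f\|_{L_p}$. After a dilation depending only on $\delta$, we may assume that $\tilde f$ is supported in $Q_{1/8}$. We regard $Q_{1/2}$ as a subset of $\Pi$, and take $w$ from Lemma \ref{lem-w} for $\tilde f$, with $c=3C_0\|f\|_{L_p}$.

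The first estimate in \eqref{est-KS}, applied to $-w$, gives $\|w\|_{L_\ve(\Pi)}\le Cc$. Outside $Q_{1/8}$ we have $|\cP(D^2w)|\le3c$. So the second estimate in \eqref{est-KS} and Lemma \ref{lem-EK} give $|w|+|Dw|\le Cc$ outside $Q_{1/4}$. Take a cutoff function $\eta$ supported in $Q_{1/3}$, with $\eta=1$ on $Q_{1/4}$ and $\beta\cdot D\eta=0$ on $\p\cH$. Then $v=\eta w\le0$ satisfies the boundary condition, and
\[
\cP(D^2v)\ge\eta\cP(D^2w)-Cc\ge f-Cc.
\]
In particular $\Delta v\ge-Cc$. Since $\int_\cH\Delta v=\int_{\p\cH}\beta'\cdot D_{x'}v=0$, we get $\|\Delta v\|_{L_1(\cH)}\le Cc$. The $L_1$ bound now follows from $2\int_\cH v=\int_\cH x_d^2\Delta v$. It remains to extend $v$ to a compactly supported $C^2$ function on $\bR^d$.

For $\cH=\bR^d$, apply this result with $\beta'=0$ to $f(x)+f(x',-x_d)$, and extend $v$ evenly. Suppose that the function so obtained is supported in $B_{R_0}$. It also serves for any half space with $\dist(0,\p\cH)\ge R_0$. The remaining half spaces reduce to the first case by a rigid motion and a bounded dilation.
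\end{proof}

\section{Proofs of Theorems \ref{thm-main} and \ref{thm-adj}}

\begin{proof}[Proof of Theorem \ref{thm-adj}]
Divide the three measures by $m(\overline\Omega)+1$, and replace $m$ by $(\tr A)m$. Then $m(\overline\Omega)\le1$ and
\begin{equation}\label{eq-ineq}
\int\cP(D^2\phi)\,dm+\int B\phi\,d\mu+\int\phi\,d\sigma\le0\qquad\forall\phi\in C^2(\bR^d).
\end{equation}
Fix a radial mollifier $\zeta\in C_c^\infty(B_1)$ which is positive on $\overline{B_{1/2}}$. For a measure $\nu$, write $\nu_r=\nu*r^{-d}\zeta(\cdot/r)$. By covering, for any $K>0$ and any exponent $q\ge1$,
\begin{equation}\label{est-cover}
\|r^{-d}\nu(B_{Kr}(\cdot))\|_{L_q}\le C(K)\|\nu_r\|_{L_q}.
\end{equation}

{\em Step 1: The boundary measure.} For all $x$ and all small $r$,
\begin{equation}\label{est-mu}
r\mu(B_r(x))\le C\big(m(B_{5r}(x))+r^2\sigma(B_{5r}(x))\big).
\end{equation}
It suffices to prove this for $x=0\in\p\Omega$, with $2r$ in place of $5r$. Let the $x_d$-axis point along the inner normal, and let $h(y)=\frac\delta{16}(2-|y|^2)-y_d$. Define $\phi=-r^2(h^+)^3(\cdot/r)$ in $\overline\Omega\cap B_{2r}$, and $\phi=0$ in the rest of $\overline\Omega$. For small $r$, the function $h(\cdot/r)$ is negative near $\overline\Omega\cap\p B_{2r}$, so $\phi$ is admissible in \eqref{eq-ineq}. On $\p\Omega\cap B_{2r}$ we have $-\beta\cdot(Dh)(\cdot/r)\ge\delta|\beta|/4$, and on $\p\Omega\cap B_r$ we have $h(\cdot/r)\ge\delta/32$. Thus $B\phi\ge C^{-1}r1_{B_r}$, and \eqref{est-mu} follows.

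{\em Step 2: Passing from one scale to the next.} Let $R$ be as in Proposition \ref{prop-bar}. We claim that there is $C_1$ such that for every $\kappa\in(0,1)$ there is $N$ with
\begin{equation}\label{est-step}
\Big(\fint_{B_r(x)}m_{\kappa r}^q\Big)^{1/q}\le C_1r^{-d}m(B_{5Rr}(x))+Nr^{2-d}\sigma(B_{5Rr}(x))
\end{equation}
for all $x\in\bR^d$, all $r\le1/N$, and all triples of measures satisfying \eqref{eq-ineq}.

Suppose that for some $\kappa$ this fails for $N=1,2,\dots$, at points $x_N$ and radii $r_N$. Push the corresponding measures $m$, $r_N\mu$, and $r_N^2\sigma$ forward by $x\mapsto(x-x_N)/r_N$. Divide them by a common constant so that the first has mass one in $B_{5R}$, and call the results $m^N$, $\mu^N$, and $\sigma^N$. Then
\[
C_1+N\sigma^N(B_{5R})<\Big(\fint_{B_1}(m^N_\kappa)^q\Big)^{1/q}\le C\kappa^{-d}.
\]
Hence $\sigma^N(B_{5R})\to0$, and $\mu^N(B_R)$ is bounded by \eqref{est-mu}.

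Along a subsequence, $x_N\to\bar x\in\overline\Omega$, and $m^N\to\bar m$ and $\mu^N\to\bar\mu$ weakly in $B_R$. Since $\p\Omega\in C^1$, we may also assume that the rescaled domains converge locally to a set $\cH$, which is $\bR^d$ or a half space with outer normal $n(\bar x)$. The measures $\bar m$ and $\bar\mu$ are supported in $\cH$ and $\p\cH$, respectively. By the continuity of $\beta$,
\[
\int\cP(D^2\phi)\,d\bar m+\int\beta(\bar x)\cdot D\phi\,d\bar\mu\le0\qquad\forall\phi\in C_c^2(B_R),
\]
where the second term is absent if $\cH=\bR^d$. Taking for $\phi$ the barrier of Proposition \ref{prop-bar}, we get $\int f\,d\bar m\le C\|f\|_{L_p}$ for all nonnegative $f\in C_c(B_2)$. Hence $\|\bar m_\kappa\|_{L_q(B_1)}\le C$, with $C$ independent of $\kappa$. Since $m^N_\kappa\to\bar m_\kappa$ boundedly in $B_1$, this is a contradiction if $C_1$ is large.

Taking the $L_q$ norm of \eqref{est-step} in $x$ and using \eqref{est-cover}, we obtain
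\[
\|m_{\kappa r}\|_{L_q}\le C_2\|m_r\|_{L_q}+C(\kappa)r^2\|\sigma_r\|_{L_q},
\]
where $C_2\ge2$ is independent of $\kappa$. In both cases of the theorem, $r^2\|\sigma_r\|_{L_q}$ is bounded for $r\le1$. Iterating with $\kappa=C_2^{-1/\ve}$, we find that for every $\ve>0$,
\begin{equation}\label{est-slow}
\|m_r\|_{L_q}\le C(\ve)r^{-\ve},\qquad0<r\le\operatorname{diam}\Omega.
\end{equation}

{\em Step 3: Summation over layers.} The conditions on $p$ are open, so \eqref{est-slow} also holds with some $q_1>q$. We use it with $2\ve=1/q-1/q_1$. Let $Z=\p\Omega$ in the first case of the theorem, and $Z=\p\Omega\cup\{x_0\}$ in the second. The $r$-neighborhood $Z_r$ of $Z$ has measure at most $Cr$. So by H\"older's inequality and \eqref{est-cover},
\begin{equation}\label{est-layer}
\|r^{-d}m(B_{Rr}(\cdot))\|_{L_q(Z_{5Rr})}\le Cr^\ve.
\end{equation}
In particular, $m(Z)\le\int_{Z_r}m_r\to0$.

Let $x\in\Omega$ with $\dist(x,Z)\ge Rr$, so that $\sigma\le dx$ in $B_{Rr}(x)$. In \eqref{eq-ineq} take $\phi=r^2v((\cdot-x)/r)$, where $v$ is a barrier for $\cH=\bR^d$. By duality, $m$ has a density in $B_r(x)$, and
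\[
\Big(\fint_{B_r(x)}m^q\Big)^{1/q}\le C\big(r^{-d}m(B_{Rr}(x))+r^2\big).
\]
Take the $L_q$ norm over all such $x\in Z_{5Rr}$. By \eqref{est-layer}, the norm of $m$ in $L_q(\Omega\cap Z_{4Rr}\setminus Z_{2Rr})$ is at most $Cr^\ve$. Summing over dyadic $r$ proves the theorem.
\end{proof}

The same proof gives an estimate for $\mu$, which we record.

\begin{lemma}\label{lem-trace}
In the setting of Theorem \ref{thm-adj}, let $\varphi\in C(\p\Omega)$ and $h\in W^1_p(\Omega)$ satisfy $\varphi\le h$ a.e.\ on $\p\Omega$. Then $\int\varphi\,d\mu\le C(m(\overline\Omega)+1)\|h\|_{W^1_p(\Omega)}$.
\end{lemma}

\begin{proof}
We keep the normalization and notation above. By \eqref{est-mu} and \eqref{est-slow}, $\|\mu_r\|_{L_{q_1}}\le Cr^{-1-\ve}$ for $r\le r_0$, where $r_0$ is small. As $\mu_r$ is supported in $Z_r$, we get $\|\mu_r\|_{L_q}\le Cr^{-1+\ve}$. If $h\in W^1_p(\bR^d)$ is continuous, then $|\p_rh_r|\le|Dh|_r$, and so
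\[
\int h\,d\mu\le\int|h|\mu_{r_0}\,dx+\int_0^{r_0}\!\!\int|Dh|\mu_r\,dx\,dr\le C\|h\|_{W^1_p(\bR^d)}.
\]
In general, localize with a partition of unity, flatten the boundary, extend $h$ evenly, and mollify $h$ and $\varphi$ in the tangential variables. The mollified $h$ is continuous and dominates the mollified $\varphi$ at every boundary point. The latter converges uniformly to $\varphi$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We may assume $u\in C^\infty(\bR^d)$. Indeed, if smooth functions $u_j$ converge to $u$ in $W^2_p(\Omega)$, they satisfy the hypotheses with $f-C|D^2(u_j-u)|$ and $g-C|u_j-u|-C|D(u_j-u)|$. These converge to $f$ in $L_p$ and to $g$ in $W^1_p$.

We have $\max_{A\in\cK}\tr(AD^2u)\ge-|f|/(d\lambda)$ a.e. Given $\ve>0$, a partition of unity provides a continuous $\tilde A:\overline\Omega\to\cK$ whose operator $\tilde L$ satisfies $\tilde Lu\ge-|f|/(d\lambda)-\ve$ a.e. For $\phi\in C^2(\bR^d)$, set
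\[
T\phi=(-\tilde L\phi,-B\phi)\in C(\overline\Omega)\times C(\p\Omega).
\]
For a large constant $K$, the function $\phi_0=K-|x|^2/2$ satisfies $T\phi_0\ge(1,1)$. If $T\phi\ge0$, then for $t>0$ the function $\phi+t\phi_0$ has no negative minimum in $\overline\Omega$. Hence $\phi\ge0$ in $\overline\Omega$.

Let $\sigma=1_{\Omega\cap\{u>0\}}\,dx$ for \eqref{est-L1}, and $\sigma=\delta_{x_0}$ with $x_0\in\overline\Omega$ for \eqref{est-sup}. Then $T\phi\mapsto\int\phi\,d\sigma$ is a well-defined positive functional on a subspace containing an interior point of the positive cone. By the Hahn--Banach theorem it has a positive extension. This yields nonnegative measures $m$ and $\mu$ satisfying \eqref{eq-adj} for $\tilde L$, with $m(\overline\Omega)\le\int\phi_0\,d\sigma\le C$. By Theorem \ref{thm-adj} and Lemma \ref{lem-trace},
\[
\int u\,d\sigma=-\int\tilde Lu\,dm-\int Bu\,d\mu\le C\big(\|f\|_{L_p(\Omega)}+\ve+\|g\|_{W^1_p(\Omega)}\big).
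\]
Letting $\ve\to0$ proves both estimates.

For $1<p\le d/2$, \eqref{est-sup} fails on $C_c^\infty(\Omega)$ because $W^2_p$ does not embed into $L_\infty$. The failure for $p\le p_0$ is an interior phenomenon, in line with Pucci's examples, and is proved in Section \ref{sec-counter}.
\end{proof}

\section{Nonlinear Equations}

\subsection{The $C^2$ estimate}
We use a Campanato iteration as in \cite{DL}, but for $u$ rather than $D^2u$. Proposition \ref{prop-bar} takes the place of the $L_d$ estimates.

\begin{proof}[Proof of Theorem \ref{thm-C2} \textup{(i)}]
Let $\varrho(r)\ge r$ be a nondecreasing Dini function which dominates the moduli of continuity of $D\psi$, $D\beta_0$, $D\beta$, and $Dg$. Put $\omega=\omega_p+\varrho$, so that $\omega(s)\le2(r/s)^d\omega(r)$ for $s\le r$. In the first two steps we assume that $u\in C^2(\overline\Omega)$ solves \eqref{eq-Bell}, and we write $U=1+\|u\|_{C^2(\overline\Omega)}$. For $x\in\overline\Omega$, define
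\[
\phi(x,r)=r^{-2}\inf_P\fint_{\Omega_r(x)}|u-P|,
\]
where $P$ runs over the polynomials of degree at most two. Note that $\phi\le CU$, and that $\phi(x,s)\le C(r/s)^{d+2}\phi(y,r)$ if $B_s(x)\subset B_r(y)$.

{\em Step 1: Decay of $\phi$.} We show that for $x\in\overline\Omega$, $\kappa\in(0,1)$, and $r\le r_0(\kappa)$,
\begin{equation}\label{est-decay}
\phi(x,\kappa r)\le C\kappa^\alpha\phi(x,r)+C(\kappa)U\omega(r).
\end{equation}
Only small $\kappa$ need be considered. It is also enough to treat the two cases $x\in\p\Omega$ and $B_r(x)\subset\Omega$. Indeed, let $y\in\p\Omega$ be nearest to $x$. If $|x-y|\ge r/4$, use the interior case in $B_{r/4}(x)$. Otherwise let $s=\max\{|x-y|,\kappa r\}$. Pass from $B_{r/2}(y)$ to $B_{2s}(y)$ by the boundary case, and then, if $s>\kappa r$, from $B_s(x)$ to $B_{\kappa r}(x)$ by the interior case.

We give the proof for $x=0\in\p\Omega$. The interior case is the same with all boundary terms omitted. Let the $x_d$-axis point along the inner normal. Then $|x_d|\le t:=Cr\varrho(r)$ on $\p\Omega\cap B_r$, and we choose $r_0$ so that $t\le\kappa r/2$. Let $\cH=\{x_d\ge t\}$ and $\bar\beta=\beta(0)$. On $\p\Omega$,
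\[
\bar\beta\cdot Du=g-\beta_0u-(\beta-\bar\beta)\cdot Du.
\]
In $\overline\Omega\cap B_r$, the right side differs by at most $CUr\varrho(r)$ from an affine function $\ell$ with $|D\ell|\le CU$. Hence
\begin{equation}\label{est-bdry}
|\bar\beta\cdot Du-\ell|\le CUr\varrho(r)\quad\text{on }\p\cH\cap B_{r/2}.
\end{equation}
Freeze the operator by setting
\[
\bar F(M)=\inf_\iota\big\{\tr((A^\iota)_{B_r}M)+(b^\iota)_{B_r}\cdot Du(0)+(c^\iota)_{B_r}u(0)-(f^\iota)_{B_r}\big\}.
\]
The function $\bar F(D^2u)$ is continuous, and by \eqref{eq-Bell},
\begin{equation}\label{est-frozen}
\Big(\fint_{\Omega_r(0)}|\bar F(D^2u)|^p\Big)^{1/p}\le CU\omega(r).
\end{equation}

Let $E\subset\cH\cap B_{r/2}$ be a set which becomes, after the shear adapted to $\bar\beta$, a half ball of radius comparable to $r$ centered at $x^*=(0,t)$. By Corollary \ref{cor-EK} we can solve $\bar F(D^2h)=0$ in $E$, with $\bar\beta\cdot Dh=\ell$ on the flat part of $\p E$ and $h=u$ on the rest. At each point of $E$ there is $A\in\cK$ such that
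\[
|\tr(AD^2(u-h))|\le|\bar F(D^2u)|/(d\lambda).
\]
By \eqref{est-frozen} and a rescaled form of Proposition \ref{prop-bar}, there is $v\le0$ with $\bar\beta\cdot Dv=0$ on $\p\cH$ and
\[
\cP(D^2v)\ge|\bar F(D^2u)|/(d\lambda)-CU\omega(r)\ \text{ in }E,\qquad\fint_E|v|\le CUr^2\omega(r).
\]
For a large constant $K$, consider
\[
z=\pm(u-h)+v-KU\omega(r)(3r^2-rx_d-x_d^2).
\]
Then $\tr(AD^2z)>0$ in $E$, and $\bar\beta\cdot Dz>0$ on the flat part by \eqref{est-bdry}. So the maximum of $z$ is attained on the curved part, where $z\le0$. We conclude that
\begin{equation}\label{est-comp}
\fint_E|u-h|\le CUr^2\omega(r).
\end{equation}

Let $P$ be the second-order Taylor polynomial of $h$ at $x^*$. Corollary \ref{cor-EK} and \eqref{est-comp} give
\begin{equation}\label{est-flat}
(\kappa r)^{-2}\fint_{\cH\cap B_{\kappa r}}|u-P|\le C\kappa^\alpha\phi(0,r)+C(\kappa)U\omega(r).
\end{equation}
Let $P_0$ be the first-order Taylor polynomial of $u$ at $0$, so that $|u-P_0|\le CUr^2$ in $\Omega_r(0)$. By \eqref{est-flat} and the equivalence of norms on polynomials, $|P-P_0|\le C(\kappa)Ur^2$ in $B_{\kappa r}$. Thus $|u-P|\le C(\kappa)Ur^2$ on $\Omega_{\kappa r}(0)\setminus\cH$, a set of measure at most $Cr^d\varrho(r)$. Together with \eqref{est-flat}, this proves \eqref{est-decay}.

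{\em Step 2: The a priori estimate.} Fix $\kappa\le1/2$ with $C\kappa^\alpha\le1/2$, and let $r_j=\kappa^jr_0$. Iterating \eqref{est-decay}, we get
\[
\sup_x\phi(x,r_j)\le CU\ve_j,\qquad\ve_j:=2^{-j}+\sum_{i<j}2^{i-j}\omega(r_i).
\]
By the Dini condition, $\sum\ve_j<\infty$. Let $P_{x,j}$ attain $\phi(x,r_j)$. Then $D^2P_{x,j}\to D^2u(x)$ as $j\to\infty$. By the equivalence of norms on polynomials, for $|x-y|\le r_j/2$,
\[
|D^2P_{x,j+1}-D^2P_{x,j}|+|D^2P_{x,j}-D^2P_{y,j}|\le CU\ve_j.
\]
Consequently
\begin{equation}\label{est-mod}
|D^2u(x)-D^2u(y)|\le CU\sum_{i\ge j}\ve_i\qquad\text{if }|x-y|\le r_j/2.
\end{equation}
Interpolation gives $U\le CU\sum_{i\ge j}\ve_i+C(j)(\sup|u|+1)$, and the first term is absorbed for large $j$. Comparison with $\pm K_1(K_2-e^{K_3x_1})$, for suitable large constants, bounds $\sup|u|$. Hence $U\le C$, and \eqref{est-mod} is a modulus of continuity for $D^2u$ depending only on the data.

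{\em Step 3: Approximation.} Mollify $h^\iota$, $\beta_0$, $\beta$, $g$, and $\psi$. This does not increase $\omega_p$ or the moduli of continuity. Suitable level sets of the mollified $\psi$ bound smooth domains which contain $\Omega$ and converge to it. By \cite{Sa}, problem \eqref{eq-Bell} has a solution which is $C^{2,\alpha}$ up to the boundary when the $h^\iota$ are uniformly H\"older continuous and the domain and the boundary data are smooth. The estimates of Step 2 hold uniformly for these solutions. So a subsequence converges in $C^2(\overline\Omega)$ to a solution of \eqref{eq-Bell}. Uniqueness follows from the maximum principle.
\end{proof}

\subsection{Counterexamples at the critical exponent}\label{sec-counter}
Let
\[
F(M)=\min_{1\le i\le d}\{\lambda\tr M+(1-d\lambda)M_{ii}\}.
\]
This is a minimum of $d$ operators with constant matrices in $\cK$. It depends only on the diagonal of $M$, and $F(M+tI)=F(M)+t$. The next lemma is a variant of the staircase laminate construction; compare \cite{AFS}.

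\begin{lemma}\label{lem-lam}
Let $Q=(0,1)^d$. If $F(M)\ge0$, then
\[
J(M):=\inf_{\varphi\in C_c^\infty(Q)}\int_Q|F(M+D^2\varphi)|^{p_0}\,dx=0.
\]
\end{lemma}

\begin{proof}
Regard $F$ and $J$ as functions of the diagonal $z\in\bR^d$ of $M$. Then $0\le J\le|F|^{p_0}$, and $J$ is symmetric and positively homogeneous of degree $p_0$.

The function $J$ is convex in each variable, by the usual lamination argument. Indeed, let $M=tM_1+(1-t)M_2$, where $M_1$ and $M_2$ differ only in the $(i,i)$ entry. A rapidly oscillating function of $x_i$, multiplied by a cutoff, gives $\varphi$ such that $M+D^2\varphi$ stays bounded and equals $M_1$ and $M_2$ on open sets of measure arbitrarily close to $t$ and $1-t$. Nearly fill these sets with small cubes, and add rescaled almost minimizers there. This gives $J(M)\le tJ(M_1)+(1-t)J(M_2)$. In particular, $J$ is continuous.

Write $\mathbf1=(1,\dots,1)$. For $a\le1$ we claim that
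\begin{equation}\label{est-tangent}
J(a,1,\dots,1)\ge J(\mathbf1)\Big(1+\frac{p_0}d(a-1)\Big)=J(\mathbf1)F(a,1,\dots,1).
\end{equation}
If $J$ is smooth near $\mathbf1$, then $D_1J(\mathbf1)=p_0J(\mathbf1)/d$ by symmetry and Euler's identity, and the inequality follows from convexity. In general, average $J(t_1z_1,\dots,t_dz_d)$ against a smooth symmetric density concentrated near $t=\mathbf1$. This preserves symmetry, homogeneity, and separate convexity, and we can pass to the limit.

By \eqref{est-tangent}, $J(\mathbf1)\le F(a,1,\dots,1)^{p_0-1}$ whenever $a\le1$ and $F(a,1,\dots,1)>0$. Letting $a\downarrow1-d/p_0$, we get $J(\mathbf1)=0$.

Now let $F(z)\ge0$ and $T=\max z_i\ge0$. Decreasing $z_1$, we reach a point where $F=0$, and hence $J=0$. By convexity, $J(z)\le J(T,z_2,\dots,z_d)$. Repeating this in each variable gives $J(z)\le J(T\mathbf1)=0$.
\end{proof}

\begin{lemma}\label{lem-micro}
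For $K\ge1$ and $\eta\in(0,1)$ there is $N$ with the following property. Let $U\in C_c^\infty(B_{1/2})$ and $0<\rho<1/(4\sqrt d)$ satisfy $\max_i|D_{ii}U|\le K$ and $\rho|D^3U|\le\eta$. Then there is $V\in C_c^\infty(B_1)$ such that $|V-U|\le N\rho^2$, and $V=U$ near the boundary of each cube $Q$ of the grid $\rho\mathbb Z^d$. Moreover, $h:=F(D^2V)-\min\{F(D^2U),0\}$ is Lipschitz, and for all such $Q$,
\[
|h|+\rho|Dh|\le N,\qquad\Big(\fint_Q|h|^{p_0}\Big)^{1/p_0}\le C(d)\eta.
\]
\end{lemma}

\begin{proof}
Let $M(x)=D^2U-\min\{F(D^2U),0\}I$, so that $h=F(M+D^2(V-U))$. The diagonal of $M$ lies in a compact subset of $\{F\ge0\}$ depending only on $K$. Choose a finite $\eta$-net of this set. For each point of the net, choose $\varphi$ in Lemma \ref{lem-lam} for which the integral is at most $\eta^{p_0}$. On each cube $x_Q+(0,\rho)^d$ meeting $B_{1/2}$, add to $U$ the function $\rho^2\varphi((x-x_Q)/\rho)$, where $\varphi$ belongs to the point of the net nearest to the diagonal of $M(x_Q)$. Since $\rho|DM|\le C\eta$, the assertions follow.
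\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm-main}]
After a translation and a dilation, $B_1\subset\Omega$. Fix a nonzero $U\le0$ in $C_c^\infty(B_{1/2})$, and apply Lemma \ref{lem-micro} with $\rho$ small. Let $u=-V$, and let $A(x)$ be a measurable choice of the matrix attaining $F(D^2V(x))$. Then $Lu\ge-|h|$ and $Bu=0$. Here $\|h\|_{L_{p_0}}\le C\eta$, while $u$ is uniformly close to $-U$. As $\eta$ is arbitrary, \eqref{est-L1} and \eqref{est-sup} fail for $p\le p_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-C2} \textup{(ii)}]
For a function $f$ on $\bR^d$, let
\[
\omega_f(r)=\sup_x\Big(\fint_{B_r(x)}|f-(f)_{B_r(x)}|^{p_0}\Big)^{1/p_0},\qquad\|f\|_*=\sup|f|+\int_0^\infty\frac{\omega_f(r)}r\,dr.
\]
This norm is invariant under translations and dilations. We first show that for every $\eta\in(0,1)$ there is $u\in C_c^\infty(B_1)$ with
\begin{equation}\label{eq-block}
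\sup D_{12}u\ge1,\qquad\|F(D^2u)\|_*\le C\eta.
\end{equation}

Take $\chi\in C_c^\infty(B_{1/2})$ with $\chi=1$ on $B_{1/4}$, and let
\[
U_n(x)=x_1x_2\sum_{j=1}^n\chi(2^jx)+K_0|x|^2\chi(x).
\]
The pure second derivatives of $x_1x_2\chi(2^jx)$ are uniformly bounded and are supported in essentially disjoint annuli. So we can fix $K_0$ and $K$, independent of $n$, such that $F(D^2U_n)\ge0$ in $B_{1/4}$ and $\max_i|D_{ii}U_n|\le K$. Then $\bar f=\min\{F(D^2U_n),0\}$ is a compactly supported Lipschitz function which does not depend on $n$. Also $|D^3U_n|\le C2^n$, and $D_{12}U_n=n$ in $B_{2^{-n-2}}$.

For large $n$, apply Lemma \ref{lem-micro} to $U_n$ with $\rho=4^{-n}$. The function $\omega_h(r)$ is bounded by $CNr/\rho$ for $r\le\rho$, by $C\eta$ for $\rho\le r\le1$, and by $C\eta r^{-d/p_0}$ for $r\ge1$. Hence
\[
\|F(D^2V)\|_*\le\|\bar f\|_*+CN+C\eta n.
\]
The mean of $D_{12}V$ over a cube of the grid adjacent to the origin equals $n$. Since $N$ does not depend on $n$, the function $u=V/n$ satisfies \eqref{eq-block} for large $n$.

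Let $u_j$ satisfy \eqref{eq-block} with $\eta=2^{-j}$. Choose disjoint balls $B_{r_j}(x_j)$ in a compact subset of $\Omega$, so small that
\[
u(x)=\sum_{j\ge1}j\,r_j^2\,u_j\big((x-x_j)/r_j\big)
\]
converges in $W^2_d(\Omega)$. Then $Bu=0$, and $F(D^2u)=f$ a.e., where $f$ is continuous and $\|f\|_*\le C\sum_jj2^{-j}<\infty$. So Assumption \ref{ass} holds with $p=p_0$, but $D^2u$ is unbounded. The difference of two solutions satisfies \eqref{eq-main} with zero data and some measurable $A$ with values in $\cK$. By Theorem \ref{thm-main}, $u$ is therefore the only solution in $W^2_d(\Omega)$. Hence there is no solution in $C^2(\overline\Omega)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFS} K. Astala, D. Faraco, and L. Sz\'ekelyhidi Jr., Convex integration and the $L^p$ theory of elliptic equations, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 7 (2008), 1--50.

\bibitem{AIM} K. Astala, T. Iwaniec, and G. Martin, Pucci's conjecture and the Alexandrov inequality for elliptic PDEs in the plane, \emph{J. Reine Angew. Math.} 591 (2006), 49--74.

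\bibitem{Ba} S. A. Barannikov, The framed Morse complex and its invariants, \emph{Adv. Soviet Math.} 21 (1994), 93--115.

\bibitem{Br} D. Braess, Morse-Theorie f\"ur berandete Mannigfaltigkeiten, \emph{Math. Ann.} 208 (1974), 133--148.

\bibitem{CTW} S. Chen, N. S. Trudinger, and X.-J. Wang, Sharp maximum estimates for linear uniformly elliptic equations with measurable coefficients, arXiv:2610.23596.

\bibitem{CEHM} D. Cohen-Steiner, H. Edelsbrunner, J. Harer, and Y. Mileyko, Lipschitz functions have $L_p$-stable persistence, \emph{Found. Comput. Math.} 10 (2010), 127--139.

\bibitem{DK} H. Dong and S. Kim, On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators, \emph{Comm. Partial Differential Equations} 42 (2017), 417--435.

\bibitem{DKi} H. Dong and S. Kitano, Second order $L_p$ estimates for subsolutions of fully nonlinear equations, arXiv:2311.04399.

\bibitem{DLK} H. Dong, J. Lee, and S. Kim, On conormal and oblique derivative problem for elliptic equations with Dini mean oscillation coefficients, arXiv:1801.09836.

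\bibitem{DL} H. Dong and Z. Li, $C^2$ estimate for oblique derivative problem with mean Dini coefficients, arXiv:1904.02766.

\bibitem{DM} L. van den Dries and C. Miller, Geometric categories and o-minimal structures, \emph{Duke Math. J.} 84 (1996), 497--540.

\bibitem{FS} E. B. Fabes and D. W. Stroock, The $L^p$-integrability of Green's functions and fundamental solutions for elliptic and parabolic equations, \emph{Duke Math. J.} 51 (1984), 997--1016.

\bibitem{Ga} L. G\aa rding, An inequality for hyperbolic polynomials, \emph{J. Math. Mech.} 8 (1959), 957--965.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{GM} M. Goresky and R. MacPherson, \emph{Stratified Morse Theory}, Springer, 1988.

\bibitem{Gu} A. Guerra, Quasiconvexity of the Burkholder function on symmetric matrices, arXiv:2608.23388.

\bibitem{HS} G. Huisken and C. Sinestrari, Convexity estimates for mean curvature flow and singularities of mean convex surfaces, \emph{Acta Math.} 183 (1999), 45--70.

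\bibitem{HW} J.-Y. Hung and N. Wu, Sharp $L^q$ estimate of adjoint problem and Pucci conjecture, arXiv:2610.19633.

\bibitem{KN} C. E. Kenig and N. S. Nadirashvili, On optimal estimates for some oblique derivative problems, \emph{J. Funct. Anal.} 187 (2001), 70--93.

\bibitem{KT} H.-J. Kuo and N. S. Trudinger, New maximum principles for linear elliptic equations, \emph{Indiana Univ. Math. J.} 56 (2007), 2439--2452.

\bibitem{LZ} D. Li and K. Zhang, Regularity for fully nonlinear elliptic equations with oblique boundary conditions, \emph{Arch. Ration. Mech. Anal.} 228 (2018), 923--967.

\bibitem{Lie} G. M. Lieberman, \emph{Oblique Derivative Problems for Elliptic Equations}, World Scientific, 2013.

\bibitem{LT} P.-L. Lions and N. S. Trudinger, Linear oblique derivative problems for the uniformly elliptic Hamilton--Jacobi--Bellman equation, \emph{Math. Z.} 191 (1986), 1--15.

\bibitem{MTY} G. N. Memana, N. S. Trudinger, and P.-L. Yung, Fractional elementary symmetric functions and Hessian estimates in the plane, arXiv:2610.19410.

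\bibitem{MS} E. Milakis and L. E. Silvestre, Regularity for fully nonlinear elliptic equations with Neumann boundary data, \emph{Comm. Partial Differential Equations} 31 (2006), 1227--1252.

\bibitem{P} C. Pucci, Operatori ellittici estremanti, \emph{Ann. Mat. Pura Appl.} (4) 72 (1966), 141--170.

\bibitem{Sa} M. V. Safonov, On the oblique derivative problem for second order elliptic equations, \emph{Comm. Partial Differential Equations} 20 (1995), 1349--1367.

\bibitem{Sp} S. Spanne, Some function spaces defined using the mean oscillation over cubes, \emph{Ann. Scuola Norm. Sup. Pisa} (3) 19 (1965), 593--608.

\bibitem{Sv} V. \v Sver\'ak, New examples of quasiconvex functions, \emph{Arch. Rational Mech. Anal.} 119 (1992), 293--300.

\end{thebibliography}

\end{document}
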